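\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Optimal Online Discrepancy Minimization Beyond the Maximum Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an online signing algorithm for an arbitrary set of input vectors and an arbitrary norm. Against an oblivious adversary, its prefix discrepancy over $T$ steps is at most a constant times the sum of two terms: a Gaussian small-ball radius, and the largest expected norm of a martingale with about $\log T$ steps. We prove matching lower bounds. They determine the optimal discrepancy up to universal constants for every pair of unitarily invariant norms on $n\times n$ matrices when $T\ge n^2$. For contractions in the operator norm the answer is
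\[
\Theta\big(n+\sqrt{\log n\,\log T}\big),
\]
and it is attained in $O(n^3)$ time per step. We also determine the optimum for Euclidean inputs in every symmetric norm, and the dependence on $T$ for the unit ball of every normed space.
\end{abstract}

\paragraph{Statement on AI use.} The results and the text were produced by an AI model. They have not been checked by a human reader.

\section{Introduction}

Fix a norm $\|\cdot\|$ on $\R^d$ and a compact set $V=-V$ that contains $0$ and a nonzero vector. An adversary chooses $v_1,\dots,v_T\in V$ in advance. The player sees them one by one and must answer each $v_t$ with a sign $\eps_t$ at once. Write $S_t=\sum_{i\le t}\eps_iv_i$. We want to know the order of
\[
D(T)=\inf_{\text{online algorithms}}\ \sup_{v_1,\dots,v_T\in V}\ \E\max_{t\le T}\|S_t\|.
\]

The problem goes back to Spencer \cite{Spe77}. For Euclidean unit vectors in the maximum norm, the walks of \cite{ALS21,LSS22} gave $O(\log T)$, and Kulkarni, Reis, and Rothvoss \cite{KRR24} showed that the answer is $\Theta(\sqrt{\log T})$. Aden-Ali \cite{AA26} attained this in linear time by writing every $S_t$ as a sum of three standard Gaussian vectors. In a general norm, these methods enclose $V$ in an ellipsoid and give
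\begin{equation}\label{eq:old}
D(T)=O\big(\E\|G\|+\rho\sqrt{\log T}\big),
\end{equation}
where $G$ is the Gaussian vector of the ellipsoid and $\rho$ is the largest norm of a point in it. The ellipsoid can contain points far longer than any input. For $n\times n$ contractions in the operator norm, $\rho=\sqrt n$ although every input has norm at most $1$.

Better bounds are known for special inputs. Altschuler and Tikhomirov \cite{AT26} treated vectors with small coordinates. They combined Aden-Ali's coupling with a compactly supported stationary density, following Smirnov and Vershynin \cite{SV26}. Lei \cite{Lei26} obtained the optimal bound $(\log T)^{1/3}$ for the edges of a graph.

We replace the second term of \eqref{eq:old} by one that depends on $V$ itself. A \emph{$V$-martingale} is a process $M_k=\sum_{i\le k}\eta_iv_i(\eta_1,\dots,\eta_{i-1})$, where the $\eta_i$ are independent uniform signs and the functions $v_i$ take values in $V$. Put
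\[
R_N=\sup\E\|M_N\|,
\]
the supremum being over $V$-martingales. This is the unnormalized sequential Rademacher complexity of \cite{RST15}. It is nondecreasing and subadditive in $N$. A Gaussian measure $\gamma=\mathcal N(0,\Sigma)$ with $\Sigma\succ0$ \emph{covers} $V$ if $v^\top\Sigma^{-1}v\le1$ for all $v\in V$. Let $B_r=\{x:\|x\|\le r\}$ and
\[
\Gamma_N=\inf\{r:\ \gamma(B_r)\ge e^{-N}\text{ for some }\gamma\text{ covering }V\}.
\]
By Markov's inequality, $\Gamma_N\le2\E\|G\|$ whenever $N\ge1$ and the law of $G$ covers $V$.

Our algorithm multiplies the Gaussian density by $e^{-U}$, where $U$ is the value of an optimal stopping problem for $V$-martingales. This function follows the norm closely, and its second differences along $V$ are bounded. The first property thins the tails of the density, and the second keeps Aden-Ali's coupling available at every step. The construction of $U$ is an instance of Burkholder's method, as used in renorming theory \cite{Pis75} and online learning \cite{FRS18}.

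\begin{theorem}\label{thm:main}
Let $0<\delta<1$, let $N\ge\ln(3T/\delta)$ be an integer, and let $r>\Gamma_N$. There is an online algorithm such that for every fixed sequence in $V$, with probability at least $1-\delta$,
\[
\max_{t\le T}\|S_t\|\le6r+39R_N .
\]
\end{theorem}

We make no claim about the running time in this generality. For smooth norms the algorithm is explicit.

\begin{theorem}\label{thm:fast}
Suppose that $\|x+v\|^2+\|x-v\|^2\le2\|x\|^2+2\sigma^2$ for all $x\in\R^d$ and $v\in V$. Let $G\sim\mathcal N(0,\Sigma)$ cover $V$ and let $r\ge2\E\|G\|$. There is an online algorithm such that for every fixed sequence in $V$, with probability at least $1-\delta$,
\[
\max_{t\le T}\|S_t\|\le6r+\sigma\sqrt{54\ln(6T/\delta)} .
\]
A step takes $O(1)$ evaluations of the norm, one multiplication by $\Sigma^{-1}$, and $O(d)$ further operations.
\end{theorem}

The next three theorems show that these bounds are optimal in large families of problems. In them $T\ge4$ and $L=\lceil\log_2T\rceil$. The letters $c,C$ and the symbol $\asymp$ refer to universal constants.

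A norm on real $n\times n$ matrices is \emph{unitarily invariant} if it depends only on the singular values.

\begin{theorem}\label{thm:matrix}
Let $n\ge2$, let $\|\cdot\|$ be unitarily invariant, and let $V$ be the unit ball of any unitarily invariant norm. Put $b=\max_{A\in V}\|A\|_F$. For $T\ge n^2$,
\[
D(T)\asymp b\sqrt n\,\|I_n\|+R_L .
\]
\end{theorem}

\begin{corollary}\label{cor:schatten}
Let $2\le p\le\infty$, and let $V$ be the unit ball of the Schatten norm $\|\cdot\|=\|\cdot\|_p$. For $n\ge2$ and $T\ge n^2$,
\[
D(T)\asymp n+\sqrt{\min\{p,\log n\}\,\log T}.
\]
The upper bound is attained with $O(1)$ singular value computations per step.
\end{corollary}

For $p=\infty$, the bound \eqref{eq:old} is $O(n+\sqrt{n\log T})$. It stays $O(n)$ while $\log T=O(n)$. The corollary shows that the true range is $\log T=O(n^2/\log n)$.

\begin{theorem}\label{thm:space}
Let $V$ be the unit ball of an arbitrary norm $\|\cdot\|$ on $\R^d$, $d\ge2$. Then
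\[
cR_L\le D(T)\le C(\Gamma_L+R_L).
\]
\end{theorem}

So the growth of $D(T)$ with the horizon is governed by the martingale type constants of the space. The last theorem concerns \emph{symmetric} norms, those invariant under permutations and sign changes of the coordinates.

\begin{theorem}\label{thm:symmetric}
Let $V$ be the Euclidean unit ball of $\R^d$, $d\ge2$, and let $\|\cdot\|$ be symmetric. Put $\rho=\max_{v\in V}\|v\|$ and let $G\sim\mathcal N(0,I_d)$. For $T\ge d^2$,
\[
D(T)\asymp\E\|G\|+\rho\sqrt{\log T}.
\]
\end{theorem}

Aden-Ali's linear-time algorithm is therefore optimal in every symmetric norm. The Gaussian term here is a cost of being online. Take the sum of the $m=\lceil\sqrt d\rceil$ largest absolute coordinates as the norm, and let $T=d^2$. Offline, the total sum can be made $O(m)$ by the Koml\'os theorem of Guo, Fang, and Lu \cite{GFL26}. Also $R_L=O(\sqrt{m\log d})$. Yet $D(T)\asymp m\sqrt{\log d}$.

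These results fall short of a formula for every pair $(V,\|\cdot\|)$. For the edges of a graph, the martingale term exceeds Lei's bound. For inputs in the cube, in the maximum norm and at short horizons, Theorem \ref{thm:main} loses a factor $\sqrt{\log\log d}$ against \cite{AT26}. We also leave open the growth rate of \emph{offline} prefix discrepancy in the maximum norm, which Kintali showed to be unbounded (see \cite{KL26}).

\section{Tilted triplet walk}

We use the following lemma from \cite{AA26}.

\begin{lemma}[Three-way coupling]\label{lem:coupling}
Suppose that $0\le a_j,b_j\le1/3$ and $a_j+b_j\ge1/3$ for $j=1,2,3$. In $O(1)$ time one can sample $(\delta_1,\delta_2,\delta_3)\in\{-1,0,1\}^3$ with $\Pr(\delta_j=1)=a_j$ and $\Pr(\delta_j=-1)=b_j$, such that always $\delta_1+\delta_2+\delta_3\in\{\pm1\}$.
\end{lemma}

Fix $\gamma=\mathcal N(0,\Sigma)$ covering $V$. Call a continuous function $U\ge0$ \emph{admissible} if
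\begin{equation}\label{eq:adm}
U(x+v)+U(x-v)-2U(x)\le\tfrac13\qquad(x\in\R^d,\ v\in V).
\end{equation}
Given such a function, set
\[
\Phi(x)=\tfrac12x^\top\Sigma^{-1}x+U(x),\qquad
p_v^\pm(x)=\tfrac13\min\big\{1,e^{\Phi(x)-\Phi(x\pm v)}\big\}.
\]
Let $P_v$ be the Markov kernel that moves $x$ to $x\pm v$ with probability $p_v^\pm(x)$ and otherwise stays at $x$. The next proposition is the stationarity lemma and curvature criterion of \cite{AT26}, for our density.

\begin{proposition}\label{prop:kernel}
For $v\in V$, the kernel $P_v$ preserves the measure $e^{-U}\gamma$, and $p_v^+(x)+p_v^-(x)\ge1/3$ for every $x$.
\end{proposition}

\begin{proof}
The measure has density proportional to $e^{-\Phi}$, and
\[
e^{-\Phi(x)}p_v^+(x)=\tfrac13\min\{e^{-\Phi(x)},e^{-\Phi(x+v)}\}=e^{-\Phi(x+v)}p_v^-(x+v).
\]
So $P_v$ is reversible. Next put $\Delta_\pm=\Phi(x\pm v)-\Phi(x)$. If one of these is nonpositive, the corresponding probability is $1/3$. Otherwise we use $\Delta_++\Delta_-\le v^\top\Sigma^{-1}v+1/3\le4/3$ to get
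\[
p_v^+(x)+p_v^-(x)\ge\tfrac23e^{-(\Delta_++\Delta_-)/2}\ge\tfrac23e^{-2/3}>\tfrac13.\qedhere
\]
\end{proof}

\paragraph{Algorithm (\texttt{Tilted-Triplet-Walk}).} The parameters are $\gamma$, an admissible $U$, and a radius $r>0$.
\begin{enumerate}
\item Sample $X_{0,1},X_{0,2},X_{0,3}$ from $\gamma$ conditioned on $B_r$.
\item When $v_t$ arrives, apply Lemma \ref{lem:coupling} with $a_j=p_{v_t}^+(X_{t-1,j})$ and $b_j=p_{v_t}^-(X_{t-1,j})$. Call the result $(\delta_{t,1},\delta_{t,2},\delta_{t,3})$.
\item Set $X_{t,j}=X_{t-1,j}+\delta_{t,j}v_t$ and output $\eps_t=\delta_{t,1}+\delta_{t,2}+\delta_{t,3}$.
\end{enumerate}

The walks do not start in equilibrium, so we never have to sample from the tilted measure or normalize it.

\begin{proposition}\label{prop:tail}
For every fixed input sequence and every $s\ge r$,
\[
\Pr\Big(\max_{t\le T}\|S_t\|>3(r+s)\Big)\le\frac{3T}{\gamma(B_r)}\exp\Big(\sup_{B_r}U-\inf_{\R^d\setminus B_s}U\Big).
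\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:kernel}, the coupling applies at every step. Given the whole past, $\delta_{t,j}$ has the law prescribed by $P_{v_t}$ at $X_{t-1,j}$. Since the input is fixed, each $(X_{t,j})_t$ is a Markov chain with kernels $P_{v_1},P_{v_2},\dots$.

Put $\kappa=\exp(\sup_{B_r}U)/\gamma(B_r)$. As measures, the law of $X_{0,j}$ is at most $\kappa e^{-U}\gamma$. Markov kernels preserve inequalities between measures, and ours fix the right side. So the law of $X_{t,j}$ obeys the same bound, and
\[
\Pr(\|X_{t,j}\|>s)\le\kappa\exp\Big(-\inf_{\R^d\setminus B_s}U\Big).
\]
Now use $S_t=\sum_j(X_{t,j}-X_{0,j})$ and a union bound over $t$ and $j$.
\end{proof}

It remains to choose $U$. For $\lambda>0$ define
\[
U_\lambda(x)=\sup_{M,\tau}\ \E\Big[\lambda\|x+M_\tau\|-\frac\tau6\Big],
\]
where $M$ ranges over $V$-martingales and $\tau$ over bounded stopping times of the signs $\eta_i$.

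\begin{lemma}\label{lem:bellman}
The function $U_\lambda$ is finite, convex, even, $\lambda$-Lipschitz for $\|\cdot\|$, and admissible. Moreover:
\begin{enumerate}
\item[(a)] If $\lambda=N/(6R_N)$, then $\lambda\|x\|\le U_\lambda(x)\le\lambda\|x\|+N/6$ for all $x$.
\item[(b)] If $U_\lambda(x)>\lambda\|x\|$, then some $v\in V$ has $\frac12\big(U_\lambda(x+v)+U_\lambda(x-v)\big)\ge U_\lambda(x)+\frac17$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with a Euclidean norm gives $\E\|M_\tau\|\le K\sqrt{\E\tau}$, with $K$ depending only on $V$ and the norm. So $U_\lambda$ is finite. It is a supremum of convex $\lambda$-Lipschitz functions, and it is even because $V=-V$. Taking $\tau=0$ gives $U_\lambda(x)\ge\lambda\|x\|$.

A stopping time is either identically $0$ or at least $1$. Conditioning on the first sign gives
\[
U_\lambda(x)=\max\Big\{\lambda\|x\|,\ \sup_{v\in V}\frac{U_\lambda(x+v)+U_\lambda(x-v)}2-\frac16\Big\}.
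\]
This identity implies both \eqref{eq:adm} and (b).

For (a), cut time into blocks of length $N$ and condition on the first $kN$ signs. The increment $M_{\tau\wedge(k+1)N}-M_{\tau\wedge kN}$ vanishes if $\tau\le kN$. Otherwise it is the endpoint of a $V$-martingale with $N$ steps, since $0\in V$. Hence
\[
\E\|M_\tau\|\le R_N\sum_{k\ge0}\Pr(\tau>kN)\le R_N\Big(1+\frac{\E\tau}N\Big).
\]
For the stated $\lambda$ this reads $\lambda\E\|M_\tau\|-\E\tau/6\le N/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\gamma$ covering $V$ with $\gamma(B_r)\ge e^{-N}$. Run the algorithm with $U=U_\lambda$ and $\lambda=N/(6R_N)$. Put $s=r+13R_N$. By Proposition \ref{prop:tail} and Lemma \ref{lem:bellman}(a), the probability that some $\|S_t\|$ exceeds $3(r+s)=6r+39R_N$ is at most
\[
3T\exp\Big(N+\frac N6-\lambda(s-r)\Big)=3Te^{-N}\le\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
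The function $U(x)=\|x\|^2/(6\sigma^2)$ is admissible, and $\gamma(B_r)\ge1/2$. Put $s=r+\sigma\sqrt{6\ln(6T/\delta)}$. Since $s^2-r^2\ge(s-r)^2$, Proposition \ref{prop:tail} bounds the failure probability by $\delta$. Each initial state takes at most two Gaussian samples in expectation, by rejection. The six probabilities in a step need only $\Sigma^{-1}v_t$, inner products, and values of the norm.
\end{proof}

\section{Lower bounds}

Let $A_N$ be the supremum of the numbers $a$ such that an \emph{adaptive} adversary, who sees each sign before choosing the next vector of $V$, can force $\max_{t\le N}\|S_t\|\ge a$.

The basic adaptive strategy is the \emph{spiral}. In a Euclidean plane, always present a unit vector orthogonal to the current sum. After $k$ rounds the sum has length $\sqrt k$, whatever the signs.

An oblivious adversary can \emph{imitate} an adaptive strategy, as in \cite{KRR24}. It draws independent uniform guesses $g_1,\dots,g_N$ for the signs and presents the vectors that the strategy would play against them. The first $i$ vectors are independent of $g_i$. So the player's signs match all $N$ guesses with probability exactly $2^{-N}$, conditionally on all earlier play.

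\begin{lemma}\label{lem:guess}
If $T\ge4^N$, then $D(T)\ge A_N/4$.
\end{lemma}

\begin{proof}
Take a strategy that forces $a$, and imitate it independently in $2^N$ consecutive blocks of length $N$. With probability at least $1-1/e$, some block is matched. Two prefix sums then differ by at least $a$ in norm, so one has norm at least $a/2$. Averaging over the guesses gives a fixed sequence with expected discrepancy at least $a/4$.
\end{proof}

The definition of $R_N$ averages over the signs, while $A_N$ must succeed against the best ones. The two can differ greatly: on the real line, $A_N=1$ and $R_N\asymp\sqrt N$ for $V=[-1,1]$. We give two ways for the adversary to make both signs equally bad. The first uses two copies of the space.

\begin{lemma}\label{lem:double}
Let $V$ be convex. In $\R^d\times\R^d$ with inputs from $V\times V$, an adaptive adversary can force the sum $(x_1,x_2)$ to satisfy $\max\{\|x_1\|,\|x_2\|\}\ge R_N/5$ within $N$ rounds.
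\end{lemma}

\begin{proof}
Let $\lambda=N/(3R_N)$, $U=U_\lambda$, and $F(x_1,x_2)=U(x_1)+U(x_2)$. Since $U$ is even and convex,
\[
U(x)\ge U(0)\ge\lambda R_N-N/6=\lambda R_N/2 .
\]
We may assume that $\|x_1\|,\|x_2\|<R_N/2$ throughout, or the adversary has already won. Then Lemma \ref{lem:bellman}(b) supplies vectors $v_1,v_2\in V$ for the points $x_1,x_2$.

Write $x=(x_1,x_2)$ and consider $w=(\alpha v_1,\beta v_2)$, with $(\alpha,\beta)$ on the boundary of $[-1,1]^2$. The difference $F(x+w)-F(x-w)$ is odd and continuous on this connected set, so it has a zero. The adversary plays that $w$. One component of $w$ is a full step, and it raises the average of $U$ over the two signs by at least $1/7$. The other does not lower that average, by convexity. Both signs give the same value of $F$, so $F$ rises by at least $1/7$.

After $N$ rounds, the Lipschitz bound gives $\lambda(\|x_1\|+\|x_2\|)\ge N/7$. Thus one of the two norms is at least $3R_N/14$.
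\end{proof}

The second way needs no copies. It corrects each step by a multiple of the current position.

\begin{lemma}\label{lem:radial}
If $V$ is the unit ball of $\|\cdot\|$ and $d\ge2$, then $R_N\le46A_N$.
\end{lemma}

\begin{proof}
Fix $a>A_N$, and note that $a>1$. For $0\le j\le N$, let $W_j$ be the set of positions from which the player can keep the norm below $a$, now and for $N-j$ more rounds. These sets are symmetric and increasing, and $0\in W_0$. If $j<N$, $x\in W_j$ and $v\in V$, then one of $x\pm v$ lies in $W_{j+1}$.

Let $K_j$ be the closure of $\operatorname{conv}(W_j)+aV$, and let $h_j$ be the norm with unit ball $K_j$. Then $\|x\|/(2a)\le h_j(x)\le\|x\|/a$. We claim that
\begin{equation}\label{eq:half}
x\in K_j,\ v\in V\quad\Longrightarrow\quad\text{one of }x\pm v/2\text{ lies in }K_{j+1}.
\end{equation}
Indeed, in a convex combination of points of $W_j$, points of total weight at least $1/2$ can move by $v$ in the same direction. Move the right fraction of that weight and leave the rest in place. The claim passes to the closure.

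Put $\theta=1/20$. Next we show that if $s\ge1$, $h_j(x)\le s$ and $\|v\|\le\theta$, then there is a number $\xi$ with
\begin{equation}\label{eq:step}
|\xi|\le2\theta/a,\qquad h_{j+1}(x+v)\le s+\xi,\qquad h_{j+1}(x-v)\le s-\xi .
\end{equation}
Write $h=h_{j+1}$, $y=x/s\in K_j$, and $u=v/s$. If $h(y)<1/2$, then $h(y\pm u)\le1$ and $\xi=0$ works.

Otherwise put $w_\beta=u-\beta y$ and $\beta_0=2\theta/(as)$. We have $h(u)\le\beta_0/2\le\beta_0h(y)$. By the triangle inequality, $h(y+2w_\beta)-h(y-2w_\beta)$ is nonpositive at $\beta=\beta_0$ and nonnegative at $\beta=-\beta_0$. Choose $|\beta|\le\beta_0$ where it vanishes, and let $w=w_\beta$. Then $\|w\|\le\theta+2a\beta_0\le1/4$. Applying \eqref{eq:half} to $4w$ puts one of $y\pm2w$ in $K_{j+1}$, and hence both. Since $|\beta|\le1/10$,
\[
y\pm u=(1\pm\beta)\Big(y\pm\frac w{1\pm\beta}\Big)\in(1\pm\beta)K_{j+1}.
\]
This proves \eqref{eq:step} with $\xi=s\beta$.

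Now let $M$ be a $V$-martingale and apply \eqref{eq:step} along $\theta M$. Start with $s_0=1$ and set $s_{j+1}=\max\{1,s_j+\eta_{j+1}\xi_j\}$, where $\xi_j$ depends only on the first $j$ signs. Then $h_j(\theta M_j)\le s_j$ for all $j$. Also $(s_{j+1}-1)^2\le(s_j-1+\eta_{j+1}\xi_j)^2$, so $\E(s_N-1)^2\le N(2\theta/a)^2$. Therefore
\[
\E\|M_N\|\le\frac{2a}\theta\,\E s_N\le40a+4\sqrt N .
\]
By John's theorem, a two-dimensional subspace carries a Euclidean norm with $\|x\|\le|x|\le\sqrt2\|x\|$. The spiral there gives $A_N\ge\sqrt{N/2}$. Letting $a\downarrow A_N$ finishes the proof.
\end{proof}

\section{Discrepancy minimization}

We first record two bounds that hold for every $V$ and every $T\ge4$. Apply Theorem \ref{thm:main} with $\delta=1/T$ and $N=2L$. On the failure event the discrepancy is at most $TR_1$, so
\begin{equation}\label{eq:upper}
D(T)\le6\Gamma_L+79R_L .
\end{equation}
For the lower bounds put $N_0=\lfloor\frac12\log_2T\rfloor$. Then $L\le4N_0$. Lemma \ref{lem:guess} and subadditivity give
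\begin{equation}\label{eq:lower}
D(T)\ge A_{N_0}/4,\qquad R_{N_0}\ge R_L/4 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Combine \eqref{eq:upper}, \eqref{eq:lower}, and Lemma \ref{lem:radial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Let $G_0$ be a matrix of independent standard Gaussians, so that $\E\|G_0\|_\infty\le2\sqrt n$ in the operator norm. The law of $bG_0$ covers $V$, and $\|A\|\le\|A\|_\infty\|I_n\|$ for all $A$. Hence $\Gamma_L\le4b\sqrt n\,\|I_n\|$, and \eqref{eq:upper} gives the upper bound.

\emph{The martingale term.} Let $k=\lfloor n/2\rfloor$, and let $V'$ consist of the matrices in $V$ supported on the top left $k\times k$ corner. Partition an $n\times n$ matrix into at most nine blocks with sides at most $k$. Extracting a block and moving it to the corner is a linear map that increases no unitarily invariant norm. Thus $R_N(V)\le9R_N(V')$.

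For $A,B\in V'$, the block diagonal matrix $\frac12\operatorname{diag}(A,B)$, padded with zeros if necessary, lies in $V$. Also $\|\operatorname{diag}(X,Y)\|\ge\max\{\|X\|,\|Y\|\}$. Lemma \ref{lem:double} for $V'$ now gives $A_N\ge R_N(V)/90$, and \eqref{eq:lower} gives $D(T)\ge cR_L$.

\emph{The Gaussian term.} Here the usual volume argument suffices. Put $m=n^2$, and take $A\in V$ with $\|A\|_F=b$. For independent Haar orthogonal matrices $O,O'$, the matrix $OAO'$ lies in $V$ and has second moment matrix $(b^2/m)I_m$. The expected squared determinant of $m$ independent copies, viewed as vectors in $\R^m$, is $m!\,(b^2/m)^m\ge(b^2/e)^m$. So there are $a_1,\dots,a_m\in V$ with determinant at least $(b/\sqrt e)^m$ in absolute value.

Every subfamily is a legal input, so it has a signed sum of norm at most $r=D(T)$. By the rounding argument of Lov\'asz, Spencer, and Vesztergombi \cite{LSV86}, every point of $\sum_i[0,1]a_i$ is then within distance $r$ of a point of $\sum_i\{0,1\}a_i$. The translates of $B_r$ by the lattice generated by the $a_i$ therefore cover $\R^m$. This gives
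\[
r\,\vol(B_1)^{1/m}\ge b/\sqrt e .
\]

Averaging over permutations of the singular values shows that $\|X\|\ge\|I_n\|\,\|X\|_1/n$, where $\|\cdot\|_1$ is the trace norm. So $B_1\subseteq(n/\|I_n\|)Q$, where $Q$ is the unit ball of the trace norm. Let $B_F$ be the Frobenius unit ball. The support function of $Q$ is the operator norm, so Urysohn's inequality gives
\[
\vol(Q)^{1/m}\le\frac{\E\|G_0\|_\infty}{\E\|G_0\|_F}\,\vol(B_F)^{1/m}\le Cn^{-3/2}.
\]
Combining the last three estimates yields $r\ge cb\sqrt n\,\|I_n\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schatten}]
Here $b=n^{1/2-1/p}$ and $\|I_n\|_p=n^{1/p}$, so the first term in Theorem \ref{thm:matrix} equals $n$.

To bound $R_L$ from below, put $k=\lfloor\min\{p,\log_2n\}\rfloor\le L$. Take $k$ diagonal matrices whose entries run through all $2^k$ sign patterns on the first $2^k$ positions and vanish elsewhere. Each has Schatten $p$-norm $2^{k/p}\le2$. Halve them, repeat each $\lfloor L/k\rfloor$ times, and use independent signs. The operator norm of the sum is half the sum of the absolute values of $k$ simple random walks. Hence $R_L\ge c\sqrt{kL}$.

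For the algorithm, let $q=\min\{p,2+\ln n\}$, so that $\|X\|_p\le\|X\|_q\le e\|X\|_p$. Ball, Carlen, and Lieb \cite{BCL94} proved that, for $q\ge2$,
\[
\|X+Y\|_q^2+\|X-Y\|_q^2\le2\|X\|_q^2+2(q-1)\|Y\|_q^2 .
\]
Apply Theorem \ref{thm:fast} to the norm $\|\cdot\|_q$, with $\sigma=e\sqrt{q-1}$, $G=bG_0$, $r=4en$, and $\delta=1/T$. The discrepancy is $O(n+\sqrt{q\log T})$, and the failure event adds at most $1$ to its expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
We have $\Gamma_L\le2\E\|G\|$ and $R_L\le\rho\sqrt L$, so \eqref{eq:upper} gives the upper bound. Aden-Ali's algorithm also attains it, by Gaussian concentration.

Put $h=\lfloor d/2\rfloor$. The coordinates split into three sets of size at most $h$. Hence some Euclidean unit vector $w$ with at most $h$ nonzero coordinates has $\|w\|\ge\rho/3$. Let $w'$ be a permuted copy of $w$ with disjoint support. Then $\|\alpha w+\beta w'\|\ge\max\{|\alpha|,|\beta|\}\rho/3$. The spiral in this plane gives $A_N\ge c\rho\sqrt N$, so $D(T)\ge c\rho\sqrt{\log T}$ by \eqref{eq:lower}.

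For the Gaussian term, the adversary runs many short spirals. It visits $h$ disjoint coordinate planes in turn. In plane $j$ it imitates a spiral of independent random length $k_j$, where $\Pr(k_j=k)=2^{-k}$ for $1\le k\le2d$ and $k_j=0$ otherwise. This uses at most $d^2$ vectors. Let $Z_j=\sqrt{k_j}$ if all guesses in plane $j$ are matched, and $Z_j=0$ otherwise.

Whatever the algorithm does, $\Pr(Z_j^2=k)=4^{-k}$ for $1\le k\le2d$, conditionally on the earlier planes. So the $Z_j$ are independent. The final sum $S$ has a coordinate of absolute value at least $Z_j/\sqrt2$ in plane $j$. Padding vectors in $\R^h$ with zeros, we get $\|S\|\ge\|Z\|/\sqrt2$ by symmetry of the norm.

Let $g$ be a standard Gaussian vector in $\R^h$, and put $Y_j=\min\{|g_j|,\sqrt{8d}\}$. Let $\chi_j$ be independent Bernoulli variables with mean $1/4$, independent of $g$. For $1\le k\le2d$ and $2\sqrt{k-1}<t\le2\sqrt k$,
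\[
\Pr(\chi_jY_j\ge t)\le\tfrac14e^{-2(k-1)}\le4^{-k}\le\Pr(2Z_j\ge t).
\]
Thus $2Z_j$ stochastically dominates $\chi_jY_j$. Monotonicity of the norm and Jensen's inequality give $\E\|Z\|\ge\E\|Y\|/8$.

The truncation costs at most $he^{-4d}\|e_1\|\le\frac12\E\|g\|$, so $\E\|Y\|\ge\frac12\E\|g\|$. The splitting into three sets gives $\E\|g\|\ge\frac13\E\|G\|$. Altogether $\E\|S\|\ge\E\|G\|/(48\sqrt2)$. Fixing the adversary's randomness completes the proof.
\end{proof}

\end{document}
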